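# Attracting orbits of a bouncing droplet on a square billiard table

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of Shirokoff's map for a walking droplet in a square show quasiperiodic orbits, trajectories that appear to fill the table, and arrays of small circular attractors. We prove the existence of attractors of all three kinds at low forcing $F$, for the wave profile used in those simulations. We first derive an explicit non-specular reflection law. It implies that, outside short windows of forcing, a large square carries an attracting diamond-shaped orbit, which is quasiperiodic for most side lengths. The diamond coexists with attracting Lissajous curves whose number is unbounded as $F\to0$. The finest of these passes within $O(\log^2(1/F))$ of every point of the table. Lastly, each nearly isotropic well of the reflected wave holds two attracting circles with radius of order $\sqrt F$.

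**A droplet walking on a vibrated bath is turned back by its own reflected wave before it reaches a wall. At low forcing the reflection is almost specular, so the long time motion is decided by small corrections. Here we compute these corrections and determine their signs. The walls steer the droplet toward the $45^\circ$ directions, and the corners can lock it onto long orbits that sweep the whole table.**

## I. Introduction

Walking droplets were discovered by Couder and coworkers [1]. Shirokoff [2] modeled a walker in a square by an iterative map with image sources. In a large square his simulations showed a quasiperiodic orbit in one range of forcing, and apparently dense trajectories in a higher range. In small squares he found arrays of circular attractors. These findings were numerical.

Later rigorous work, reviewed in [3], concerns simpler maps. Rahman and Blackmore [4] proved Neimark–Sacker bifurcations in Gilet's model of a droplet on a line [5], and Rahman [6] proved chaos for a velocity map in an annulus. Experiments show that walkers reflect non-specularly [7], and a mechanism based on path memory is proposed in [8].

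Square orbits also occur for other self-propelled objects. Prati et al. [9] and Langham and Barkley [10] explain them by a return map built from a measured reflection law, and we use their return map below. Billiards with a prescribed non-specular law are analyzed in [11, 12], and a differential equation for a self-propelled disk in [13, 14]. We know of no proof, for a droplet map in a two-dimensional table, of any of the attractors seen in [2].

Here we derive the reflection law from the map and prove three such results. Section II recalls the map. Sections III and IV reduce it to a flow and give requirements for a closed orbit of the flow to persist. Section V treats one wall. Section VI constructs the diamond (Theorem 1), the table-filling curves (Theorem 2) and the small circles (Theorem 3).

## II. The iterative map

Let $\mathbf y=(x,z)\in[0,D]^2$, and let $\mathcal G$ be the group generated by reflections in the walls. As in Section V of [2], take
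$$H(r)=20J_0(kr)e^{-\alpha r},\qquad k=11.5,\quad \alpha=1.15,\qquad K(\mathbf y,\mathbf y')=\sum_{g\in\mathcal G\setminus\{\mathrm{id}\}}H(|\mathbf y-g\mathbf y'|).$$
We keep all the images. With forcing $F>0$ and dissipation $0<\gamma\le1$, the map is
$$\mathbf y_{n+1}=\mathbf y_n+\mathbf v_n,\qquad \mathbf v_{n+1}=(1-\gamma)\mathbf v_n-FH'(|\mathbf v_n|)\frac{\mathbf v_n}{|\mathbf v_n|}-F\nabla_1K(\mathbf y_{n+1},\mathbf y_n).\tag{1}$$
The large-domain simulations of [2] use $\gamma=1$. Since $H'(0)=-23$, a free droplet walks at speed $\sigma=23F/\gamma+O(F^2)$, where $\gamma\sigma=-FH'(\sigma)$. An *attracting curve* means a closed invariant curve in phase space that attracts an open neighborhood of itself.

Choose a length $\delta$ and put $\mathbf y=\mathbf y_*+\delta\mathbf q$, $\mathbf v=\sigma\mathbf u$ and $h=\sigma/\delta$. Then (1) becomes
$$\mathbf q\mapsto\mathbf q+h\mathbf u,\qquad \mathbf u\mapsto G(|\mathbf u|)\frac{\mathbf u}{|\mathbf u|}-h\mathbf Q(\mathbf q,\mathbf u),\tag{2}$$
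with $G(1)=1$ and $G'(1)=1-\gamma+O(F)$. Because $K$ is symmetric,
$$\mathbf Q=\nabla V(\mathbf q+h\mathbf u)-hM\mathbf u+O(h^2),\qquad V=\frac F{\sigma^2}U+\text{const},\qquad M=\frac{F\delta^2}{\sigma^2}K_{12}.$$
Here $U(\mathbf y)=\frac12K(\mathbf y,\mathbf y)$, and $K_{12}$ is the matrix of mixed second derivatives of $K$ at $(\mathbf y,\mathbf y)$. We always work where $\mathbf Q$, $V$, $M$ and their derivatives are bounded, with $F=O(h)$.

As $h\to0$, a quantity is *moderate* if it is $O(h^{-C})$ for some $C$. It is *negligible* if it is $O(h^N)$ for every $N$. For functions, these terms apply to each $C^\ell$ norm.

## III. A flow for slow droplets

Write $\mathbf u=r\mathbf e$, with $\mathbf e=(\cos\vartheta,\sin\vartheta)$ and $\mathbf e^\perp=(-\sin\vartheta,\cos\vartheta)$. The subscripts $\parallel$ and $\perp$ denote derivatives of $V$, or components of $M$, along these vectors. The following lemma is a form of backward error analysis [15].

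**Lemma 1.** *There are a function $w(\mathbf q,\vartheta)$ and a vector field $X(\mathbf q,\vartheta)$, with bounded derivatives, such that up to negligible errors the graph $r=1+hw$ is invariant under (2) and the map on it is the time-$h$ flow of $X$. The deviation $\eta=r-1-hw$ has multiplier $1-\gamma+O(h)$. Moreover $X=X_0+hX_1+O(h^2)$, where*
$$X_0=(\mathbf e,\,-V_\perp),\qquad X_1=\Big(-\tfrac1\gamma V_\parallel\mathbf e+\tfrac12V_\perp\mathbf e^\perp,\ \ M_{\perp\parallel}-\tfrac12V_{\parallel\perp}+\big(\tfrac12-\tfrac1\gamma\big)V_\parallel V_\perp\Big).\tag{3}$$
*The construction is local and respects Euclidean symmetries. The quantities $w$, $X-(\mathbf e,0)$ and the remainder inherit any exponential decay of $\mathbf Q$, and vanish on open sets where $\mathbf Q$ does.*

*Proof.* Hold $G$ and $\mathbf Q$ fixed, and seek $w$ and $X$ as power series in $h$. At each order, the equation for $r$ gives $1-G'(1)$ times the next coefficient of $w$. The equation for $(\mathbf q,\vartheta)$ gives the next coefficient of $X$ directly. Apart from the free field $(\mathbf e,0)$, the coefficients are polynomials without constant term in the derivatives of $\mathbf Q$. Borel summation yields $w$ and $X$.

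To leading order $w=-V_\parallel/\gamma$. The increments of $\mathbf q$ and $\vartheta$ are therefore, up to $O(h^3)$,
$$h\mathbf e-\frac{h^2}\gamma V_\parallel\mathbf e,\qquad -hV_\perp-h^2\Big(V_{\parallel\perp}-M_{\perp\parallel}+\frac1\gamma V_\parallel V_\perp\Big).$$
Compare these with $hX_0+h^2(X_1+\frac12DX_0\,X_0)$, using $DX_0\,X_0=(-V_\perp\mathbf e^\perp,-V_{\parallel\perp}-V_\parallel V_\perp)$. This gives (3). ∎

The field $X_0$ is the Gaussian isokinetic flow [16]. Define $\operatorname{div}_VX=\operatorname{div}X-X\cdot\nabla V$. Then $\operatorname{div}_VX_0=0$, so $X_0$ preserves $e^{-V}d\mathbf q\,d\vartheta$. By Liouville's formula, the product of the Floquet multipliers of a closed orbit of $X$ is $\exp\oint\operatorname{div}_VX\,dt$.

## IV. General requirements for a stable orbit

The closed orbits found below are long and only weakly stable, so we need a quantitative version of the graph transform [17]. Let $\Gamma$ be a closed orbit of $X$ with period $\tau$. We require:

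- **P1.** The period is moderate, and so is the derivative of the flow along $\Gamma$ over any time at most $\tau$.
- **P2.** Both Floquet multipliers have modulus at most $1-c_1h$, for a constant $c_1>0$.

**Lemma 2.** *Assume P1 and P2, and fix $\ell$. For small $h$, the map has an attracting $C^\ell$ curve negligibly close to $\Gamma\times\{\eta=0\}$. Its basin contains a tube of radius $h^N$ for some fixed $N$. On the curve the map is $\varphi\mapsto\varphi+h/\tau$ on $\mathbb R/\mathbb Z$, up to an error negligible in $C^\ell$. These estimates hold jointly in any parameter on which the map and $\Gamma$ depend with moderate derivatives.*

*Proof.* Parametrize $\Gamma$ by $\varphi=t/\tau$. Let $\xi\in\mathbb R^3$ consist of $\eta$ and two coordinates normal to $\Gamma$. Local coordinates along $\Gamma$ suffice, since the steps have size $O(h)$. With $a=h/\tau$, the map is
$$(\varphi,\xi)\mapsto\big(\varphi+a+\mathsf C(\varphi)\xi,\ \mathsf B(\varphi)\xi\big)+O(|\xi|^2)+\text{negligible},$$
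with moderate coefficients. The matrix $\mathsf B$ is block triangular. Its diagonal blocks are the transverse linearized flow and the multiplier of $\eta$. By P1, P2 and the Schur form of the monodromy matrix, there is a moderate $Z$ such that
$$\mathsf B_j(\varphi)=\mathsf B(\varphi+(j-1)a)\cdots\mathsf B(\varphi)\quad\text{satisfies}\quad\|\mathsf B_j\|\le Z(1-1/Z)^j.$$

Take $n=\lceil Z/h\rceil$. Differentiating $\mathsf B_j$ up to $\ell+1$ times, for $j\le n$, gives moderately many terms. Each contains at most $\ell+2$ unbroken products, separated by differentiated factors. Hence all these $\mathsf B_j$ are moderate in $C^{\ell+1}$. For $j=n$, one unbroken product in each term has length comparable to $n$, so $\mathsf B_n$ is negligible.

Put $\xi=h^N\hat\xi$ with $|\hat\xi|\le1$. By variation of constants and induction on $j\le n$, the $j$th iterate differs from its linearization by $O(h^{2N-C})$ in $C^{\ell+1}$, with $C$ independent of $N$. For large $N$ the $n$th iterate is therefore
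$$(\varphi,\hat\xi)\mapsto(\varphi+na,0)+O(h^{N/2})\quad\text{in }C^{\ell+1}.$$
This map preserves the set of graphs over $\varphi$ with $C^{\ell,1}$ norm at most one, and contracts vertical distances. It thus has an invariant graph that attracts the tube and contains every invariant subset of the tube.

The graph is the same for all large $N$, so it is negligibly close to $\Gamma$. Its image under one step lies in the tube and is invariant under the $n$th iterate, so it is the same graph.

A parameter may be adjoined as a coordinate that the map leaves fixed. The resulting derivatives of $na$ are moderate, and are absorbed by increasing $N$. ∎

## V. Reflection from a wall

Until Section VI C we take $\gamma=1$, $\delta=1$ and $h=\sigma$. We write $L=\log(1/F)$ and assume $D\ge L^2$.

Multiply $H$ in every image term by a smooth cutoff equal to $1$ for $r\le L^2/8$ and to $0$ for $r\ge L^2/4$. This changes the map negligibly, and we let $X$ be the field of the cut-off map. Its orbits are straight outside wall layers of thickness about $L^2/8$.

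In the layer along $x=0$, away from the corners and before the cutoff takes effect,
$$V(x)=\frac{F}{2\sigma^2}H(2x),\qquad M=\operatorname{diag}\Big(\frac{V''}2,\,-\frac{V'}{2x}\Big).$$
The field $X_0$ conserves $\mathcal I=\log\sin\vartheta-V$. An orbit arriving at $45^\circ$ therefore turns at the largest $x_0$ with $V(x_0)=V_*:=\frac12\log2$. We have $x_0=L/(2\alpha)+O(\log L)$. We work at distance at least $x_0-1$ from the walls, where $V$ and its derivatives are $O(e^{-2\alpha(x-x_0)})$.

We must exclude forcings at which this orbit grazes a crest of $V$. Let $r_j$ be the successive local maxima of $H$, and put
$$F_j=\frac{H(r_j)}{529\log2},\qquad\text{so that}\quad F_{j+1}/F_j\to e^{-\pi/5}.$$
The $j$th crest has height $V_*(F_j/F)(1+O(F))$. Fix a small $\beta>0$, and call $F$ *regular* if $|\log(F/F_j)|\ge\beta$ for every $j$. The excluded forcings have logarithmic density $10\beta/\pi$, which is as small as we please.

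Let $F_{j+1}<F<F_j$. Let $x_1$ be the first zero of $V$ beyond $x_0$, and set $\xi=2k(x-x_1)$. By the asymptotics of $J_0$, the potential and its derivatives differ by $o(1)e^{-\varepsilon\xi/2}$ from those of
$$W(\xi)=-Be^{-\varepsilon\xi}\sin\xi,\qquad \varepsilon=\frac\alpha k=\frac1{10},\qquad B=\frac{V_*F_j}{mF}.$$
Here $\omega^2=1+\varepsilon^2$ and $m=e^{\varepsilon(\pi/2+\arctan\varepsilon)}/\omega=1.1759\ldots$, so $mB$ is the height of the crest of $W$ in $(-\pi,0)$. For large $j$ it follows that
$$0.2947<B<0.5525.\tag{4}$$
For $S$ near $1/\sqrt2$, define
$$\Psi(S)=\int_{\xi_0}^\infty W'^2\Big(4c-\frac1c\Big)d\xi,\qquad c=\sqrt{1-S^2e^{2W}},\tag{5}$$
where $\xi_0$ is the largest zero of $c$. Angles of incidence and reflection are measured from the normal.

**Lemma 3 (reflection law).** *There is an interval $I$ around $\pi/4$, depending only on $\beta$, such that for small regular $F$ an orbit of $X$ with incidence angle $\theta\in I$ leaves at the angle*
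$$R(\theta)=\theta+2k\sigma\tan\theta\,\Psi(\sin\theta)+o(\sigma)\quad\text{in }C^1(I).\tag{6}$$
*Its outgoing asymptote meets the wall a distance $\Delta(\theta)$ beyond the incoming one. In $C^1(I)$, $\Delta$ is $O(L)$ and differs by $O(FL)$ from its value for $X_0$. Both $R$ and $\Delta$ are independent of $D$, and the derivative of the flow within the layer is $O(L^2)$.*

*Proof.* Regularity implies that $V$ crosses the level $V_*$ transversally at $x_0$, and that all later crests lie below $V_*$ by a fixed margin. So the orbit spends bounded time near its turning point, and $|\cos\vartheta|$ is bounded below on the two remaining branches.

On those branches use $x$ as the independent variable. Then $d\vartheta/dx$ and its derivatives are $O(e^{-2\alpha(x-x_0)})$, which is integrable. Gronwall's inequality gives uniformly smooth dependence on $\theta$ and on perturbations of the field. The coordinate $z$ and the time follow by quadrature. This proves the claims about $\Delta$ and the flow. It also justifies first-order perturbation theory for $R$ in $C^1(I)$.

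From (3),
$$X_1\mathcal I=V'^2\Big(2\cos^2\vartheta-\frac12\Big)-\frac{V'\cos^2\vartheta}{2x}.$$
The last term integrates to $O(1/L)$. Along the unperturbed orbit $\sin\vartheta=e^V\sin\theta$, and each branch has $dt=|dx|/|\cos\vartheta|$. Integrating over both branches and replacing $V$ by $W$ gives
$$\log\frac{\sin R}{\sin\theta}=2k\sigma\Psi(\sin\theta)+o(\sigma),$$
which is (6). ∎

Let $\Psi_*$ and $\Lambda_*$ be the values of $\Psi$ and $2\Psi+S\Psi'$ at $S=1/\sqrt2$. Then
$$R(\pi/4)=\pi/4+2k\sigma\Psi_*+o(\sigma),\qquad R'(\pi/4)=1+2k\sigma\Lambda_*+o(\sigma).$$

**Lemma 4.** *For all small regular $F$ we have $\Psi_*>0>\Lambda_*$, and both are bounded away from zero.*

*Proof.* We use the equation $W''+2\varepsilon W'+\omega^2W=0$. Put $s=-W'(\xi_0)>0$. Since $W'^2+\omega^2W^2$ decreases with $\xi$, comparison with the preceding crest and with $\xi=0$ gives
$$B^2\le s^2+\omega^2V_*^2\le\omega^2m^2B^2.\tag{7}$$
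As a function of $W$, $c$ is concave and decreasing, with $dc/dW=c-1/c$. Define
$$\Phi(W)=\int_0^W(4c-1/c)\,dW.$$
Then $\Phi$ is concave, $\Phi'(0)=\sqrt2$, and $\Phi(V_*)=3\log(1+\sqrt2)-2\sqrt2=-0.1843\ldots$.

*The sign of $\Psi_*$.* Integration by parts gives
$$\Psi_*=s\Phi(V_*)-2\varepsilon\int_0^{V_*}\Phi\,dW+\omega^2\int_{\xi_0}^\infty W\Phi(W)\,d\xi.$$
By (7), $s\le\omega m^2B^2/(2V_*)$, so the first term is at least $-0.370B^2$. By $\Phi\le\sqrt2W$ and (4), the second is at least $-\sqrt2\,\varepsilon V_*^2\ge-0.196B^2$.

For the third, let $W_\pm$ be the positive and negative parts of $W$. Concavity gives $W\Phi\ge\sqrt2W_-^2-0.532W_+^2$. Each positive lobe of $W$ is followed by a negative lobe smaller by the factor $e^{-\pi\varepsilon}$, so
$$\int W_+^2\le e^{2\pi\varepsilon}\int W_-^2,\qquad \omega^2\int W_-^2=\frac{B^2}{4\varepsilon(1+e^{-2\pi\varepsilon})}>1.63B^2.$$
The third term is thus at least $0.679B^2$, and $\Psi_*>0.1B^2$.

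*The sign of $\Lambda_*$.* Another integration by parts writes (5) as $-\int W''\,[\Phi(W+\log(\sqrt2S))-\Phi(V_*)]\,d\xi$. The bracket vanishes at the lower limit, so differentiation in $S$ gives
$$\Lambda_*=-\int_{\xi_0}^\infty W''\,Y(W)\,d\xi,\qquad Y=2(\Phi-\Phi(V_*))+\Phi'.$$
Here $Y(0)>1.78$, and $Y'=12c-5/c-1/c^3$ is concave and decreasing, with $Y'(0)=-\sqrt2$ and $Y''(0)=-17\sqrt2$. With $\tilde Y=Y-Y(0)$,
$$\Lambda_*=-sY(0)+\Big[\omega^2\int_{\xi_0}^0W\tilde Y\,d\xi-2\varepsilon\int_0^{V_*}\tilde Y\,dW\Big]+\omega^2\int_0^\infty W\tilde Y\,d\xi.$$

On $[\xi_0,0]$ we have $|W'|\le\omega mB<2/3$. On $[0,V_*]$ the function $-\tilde Y$ is nonnegative and increasing. Chebyshev's integral inequality therefore bounds the bracket above by
$$\Big(2\varepsilon-\frac34V_*\Big)\int_0^{V_*}(-\tilde Y)\,dW<0.$$

Concavity of $Y'$ gives $W\tilde Y\le-\sqrt2(W^2+8.5W^3)$ for both signs of $W$. Also
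$$\omega^2\int_0^\infty W^2=2.5B^2,\qquad \int_0^\infty W^3=-\frac{6B^3}{(1.09)(9.09)}.$$
Hence the last term of $\Lambda_*$ is at most $\sqrt2B^2(5.2B-2.5)$. If $B\le0.48$, this is negative. If $B>0.48$, it is less than $0.17$ by (4), while (7) gives $s>0.33$ and so $sY(0)>0.58$. In both cases $\Lambda_*<0$, uniformly in $B$. ∎

## VI. Movement in a square

### A. Large domain: the diamond

**Theorem 1.** *Let $\gamma=1$, and fix $\beta$ and $N$. For all sufficiently small regular $F$ and all $L^2\le D\le F^{-N}$, the map (1) has two attracting curves, one for each sense of rotation, with these properties.*

1. *They lie within $O(L+FD)$ of the diamond joining the midpoints of the walls. Their angles of incidence and reflection are $\pi/4\mp k\sigma\Psi_*+o(\sigma)$.*
2. *For some constant $c_2>0$, each attracts every droplet launched with speed $\sigma$, outside the wall layers, within $c_2D$ of one of its straight sides and within an angle $c_2F$ of that side's direction.*
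3. *In each unit interval of side lengths, for all $D$ outside a set of measure $o(1)$, the motion on the curves is conjugate to an irrational rotation.*

*Proof.* Describe an incoming line by its incidence angle $\theta$ and by the distance $b$ from the previous corner at which it meets the wall. As in [9, 10], the data at the next wall are
$$P(b,\theta)=\big((D-b-\Delta(\theta))\cot R(\theta),\ \pi/2-R(\theta)\big).$$
This is exact for $X$ when $|b-D/2|\le D/10$, since the orbit then meets one layer at a time.

By (6), the equation $\theta+R(\theta)=\pi/2$ has a root $\theta_*=\pi/4-k\sigma\Psi_*+o(\sigma)$. Write $R_*=R(\theta_*)$. Then $P$ has the fixed point $(b_*,\theta_*)$, where
$$b_*=\frac{D-\Delta(\theta_*)}{1+\tan R_*}=\frac D2+O(L+FD).$$
The derivative of $P$ is triangular, with eigenvalues
$$-\cot R_*=-(1-2k\sigma\Psi_*)+o(\sigma),\qquad -R'(\theta_*)=-(1+2k\sigma\Lambda_*)+o(\sigma).$$
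Lemma 4 gives P2. A loop consists of four reflections and four straight flights, so P1 holds too. Lemma 2 gives one curve and statement 1. The other curve is its mirror image.

For statement 2, put $\hat b=|b-b_*|/D$ and $\hat\theta=|\theta-\theta_*|/\sigma$. When these are smaller than a suitable constant, one application of $P$ gives
$$\hat\theta_{\rm new}\le(1-c_1\sigma)\hat\theta,\qquad \hat b_{\rm new}\le(1-c_1\sigma)\hat b+C\sigma\hat\theta.$$
So $\hat b+(2C/c_1)\hat\theta$ contracts by the factor $1-c_1\sigma/2$. The linearized flow is moderate along each quarter loop, and $\eta$ stays negligible. The droplet therefore obeys the same contraction up to a negligible additive error, and eventually enters the tube of Lemma 2.

For statement 3, the period $\tau$ is affine in $D$, with slope $4/(\cos R_*+\sin R_*)$. Lemma 2, with $D$ as parameter, gives circle maps
$$f_D(\varphi)=\varphi+a(D)+\text{negligible},\qquad a=\sigma/\tau.$$
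On a unit interval of side lengths, $|a'|=a_1(1+o(1))$ for a number $a_1$ of order $F/D^2$.

We use the local conjugacy theorem [18, 19] in the following form. There are $\ell$ and $C$ with this property. Suppose the rotation number $\rho$ of a circle diffeomorphism $f$ satisfies $|j\rho-i|\ge\epsilon/j^2$ for all integers $i$ and $j\ge1$. Suppose also that the $C^\ell$ distance $d_0$ from $f$ to the rotation by $\rho$ is at most $\epsilon^C/C$. Then $f$ is conjugate to that rotation by a map within $C\epsilon^{-C}d_0$ of the identity in $C^1$.

Take $\epsilon=F^{2N+2}$. The excluded rotation numbers have measure $O(\epsilon)=o(a_1)$. Call $D_0$ good if $\rho(D_0)$ is not excluded. The theorem then applies to $f_{D_0}$, and conjugating $f_D$ by the same map gives
$$|\rho(D)-\rho(D_0)|\le(1+o(1))\,a_1|D-D_0|.$$
The continuous function $\rho$ covers an interval of length $(1-o(1))a_1$, so the image of the good set has measure at least $(1-o(1))a_1$. By the Lipschitz bound, the good set has measure $1-o(1)$. ∎

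### B. Large domain: orbits that fill the table

The walls push the direction of motion toward $45^\circ$. One close passage by a corner can cancel this drift and hold the droplet on a nearby rational slope. Weak dissipation then turns an elliptic orbit into a sink, a mechanism familiar from [20].

**Theorem 2.** *Let $\gamma=1$ and fix $\beta$. For all sufficiently small regular $F$, all $D\le F^{-1/4}$, and every integer $p$ with $L^2\le p\le D/L^2$, the map (1) has an attracting curve that crosses the table $2(p+1)$ times in $x$ and $2p$ times in $z$. Its straight parts are within $O(1/p)$ of the $45^\circ$ directions. It passes within $O(D/p)$ of every point of the table.*

Thus for $2L^4\le D\le F^{-1/4}$, a number of attractors of order $D/L^2$ coexist with the diamond. The finest has mesh $O(L^2)$.

*Proof.* **Step 1: a reference system.** Rescale time along $X_0$ so that the speed is $e^{-V}$. The motion becomes $\ddot{\mathbf y}=\frac12\nabla e^{-2V}$ [16]. Put $n(x)=e^{-2V(x)}-1$, using the one-wall potential. Near the corner at the origin, apart from the corner image, the equation is
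$$\ddot{\mathbf y}=\tfrac12\nabla\big[n(x)+n(z)+n(x)n(z)\big].\tag{8}$$
Dropping the product, at all four corners, defines a separable reference system. It agrees with $X_0$ wherever at most one layer is met.

Let $\theta$ now be the acute angle between a straight segment and the $x$ axis. The reference times between successive turns in $x$ and in $z$ are
$$\tau_x=\frac D{\cos\theta}+O(L),\qquad \tau_z=\frac D{\sin\theta}+O(L),$$
with errors bounded in $C^2$. Describe a line entering or leaving a corner by $(t,\theta)$, where $t$ is the reference time from its $x$ turn to its $z$ turn at that corner.

After $p+1$ crossings in $x$ and $p$ in $z$, the offset $t$ has changed by
$$\Omega(\theta)=p\tau_z-(p+1)\tau_x,\qquad \Omega'=-2\sqrt2\,pD\,(1+o(1)).$$
This function has a zero $\theta_p=\pi/4+O(1/p)$. We restrict to
$$|\theta-\theta_p|\le\frac1{pD},\qquad t_0\le t\le t_0+1,\qquad t_0=\frac{\sqrt2L}{3\alpha}.$$
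At $\theta_p$ we have $\tau_z-\tau_x=\tau_x/p$. The $2p-1$ intermediate turns are therefore separated in time by at least $\tau_x/p-O(L)>L^2$. Each of them takes place in a single layer.

**Step 2: the ordinary reflections.** By Lemma 3, each intermediate reflection changes the reference angle by $O(F)$ and the reference shift by $O(FL)$, in $C^1$. The remaining path has length $O(pD)$, and $p^2DF\le F^{1/4}$. Composing these reflections, the map from one corner passage to the next is
$$\mathcal P(t,\theta)=\big(t+\Omega(\theta)+E(t,\theta),\ \theta+d(\theta)\big),$$
where $E$ and $\partial_\theta E$ are $o(1)$, and $\partial_tE$, $d$ and $d'$ are $O(pF)=O(F^{3/4})$.

**Step 3: the corner.** Between its two turns, the reference orbit follows a line $x+z=\Sigma+O(1/L)$, apart from corrections that decay exponentially away from the turns. Here
$$\Sigma=2x_0+t/\sqrt2+O(1).$$
Throughout the passage $x+z\ge\Sigma-O(1)$. Hence $n(x)n(z)$ and its derivatives are $O(F^{2/3})$.

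The corner image has size $O(F^{-1}e^{-\sqrt2\alpha\Sigma})=F^{4\sqrt2/3-1+o(1)}$. This and $X-X_0$ are both $O(F^{4/5})$. The passage lasts a time $O(L^2)$, and the linearized reference flow is bounded by a power of $L$. The passage map $\mathcal K$ of $X$ is therefore the identity plus $O(e_1)$ in $C^1$, where $e_1=F^{2/3}L^C$.

Let $\kappa(t,\theta)$ be the increment of $\theta$ under $\mathcal K$. Along (8),
$$d\big(\dot x^2-n(x)\big)=n(z)\,dn(x),$$
and $\dot x^2-n(x)=\cos^2\theta$ in free flight. It follows that
$$-\kappa\sin2\theta=\int n(z)\,dn(x)+O(F^{4/5}L^C)\quad\text{in }C^1,$$
with the integral taken along the reference orbit.

For $x$ of order $L$, Bessel asymptotics give
$$V(x)=\operatorname{Re}\big(a_0x^{-1/2}e^{-\nu x}\big)+O\big(L^{-1}e^{-2\alpha(x-x_0)}\big),\qquad \nu=2\alpha-2ik,$$
where $|a_0|^2$ is of order $Le^{4\alpha x_0}$. We make three approximations in the integral:

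- replace $n$ by $-2V$;
- replace the orbit by the segment $x+z=\Sigma$ between the turns;
- replace $V$ by its leading term.

Each error either decays exponentially away from the turns or has relative size $O(1/L)$ on a segment of length $O(L)$. Each therefore contributes $O(F^{2/3})$. The product $V(\Sigma-x)V'(x)$ has one part oscillating like $e^{4ikx}$, which also contributes $O(F^{2/3})$ after an integration by parts. The other part gives
$$\int n(z)\,dn(x)=-2\operatorname{Re}\big(\nu a_0^2e^{-\nu\Sigma}\big)\int_{x_0}^{\Sigma-x_0}\frac{dx}{\sqrt{x(\Sigma-x)}}+O(F^{2/3}).$$
Since $\Sigma/x_0\to8/3$, the last integral tends to $2\arcsin\frac14>0$.

Differentiating in $t$ only differentiates the factor $n(z)$, and the same estimates apply. Thus, together with one $t$ derivative,
$$\kappa=\mathcal A\big[e^{-\sqrt2\alpha(t-t_0)}\cos(\sqrt2kt+\psi)+o(1)\big],\tag{9}$$
for a constant phase $\psi$ and an amplitude $\mathcal A$ of order $LF^{2/3}$.

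**Step 4: a closed orbit.** We seek a fixed point of $\mathcal P\circ\mathcal K$. Its $t$ component reads $\Omega(\theta+\kappa)=o(1)$, and $\kappa=o(1/(pD))$. The size of $\Omega'$ gives a unique continuous solution $\theta(t)=\theta_p+o(1/(pD))$.

The $\theta$ component reads $\kappa+d=0$, where $d=o(\mathcal A)$. The interval for $t$ contains two full periods of the cosine in (9). So there is a solution at which $\partial_t\kappa$ is positive and of order $\mathcal A$.

The two corners involved are exchanged by a reflection of the square. Two such blocks therefore form a closed orbit $\Gamma$ of $X$.

**Step 5: stability.** Let $J$ be the Jacobian of $\mathcal P\circ\mathcal K$ at the fixed point, and put $\lambda=\Omega'\partial_t\kappa<0$. Then $|\lambda|=O(pD\mathcal A)=o(1)$ and $e_1^2=o(|\lambda|)$. Multiplying the two Jacobians gives
$$J_{11}-J_{22}=O(|\lambda|+e_1),\qquad J_{12}J_{21}=\lambda(1+o(1)).$$
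The discriminant $(J_{11}-J_{22})^2+4J_{12}J_{21}$ is negative. Both eigenvalues thus have modulus $\sqrt{\det J}$.

We compute the determinant by Liouville's formula. An ordinary reflection multiplies the flux measure $\cos\theta\,d\theta\,db$ by
$$\frac{R'\cos R}{\cos\theta}=1+2k\sigma(\Lambda_*-\Psi_*)+o(\sigma).$$
In the corner, $\operatorname{div}_VX$ is $O(\sigma)$ and decays exponentially away from the two walls, so its integral is $O(\sigma)$. Hence
$$\log\det J=2k\sigma(2p-1)\big(\Lambda_*-\Psi_*+o(1)\big)+O(\sigma).$$
By Lemma 4 and $p\ge L^2$, this is less than $-\sigma$, which proves P2.

Up to signs, the ordinary reflections and flights have triangular Jacobians with diagonal entries $1+O(F)$ and off-diagonal entries $O(D)$. Their products are $O(pD)$, and there are only two corner passages. So P1 holds, and Lemma 2 gives the attracting curve.

**Step 6: the mesh.** The curve lies within $O(1)$ of a closed reference orbit with angle $\theta_p$. That orbit crosses each vertical line in its range $p+1$ times in a given direction. Since $p$ and $p+1$ are coprime, these crossings are equally spaced in the phase of the $z$ motion. Their heights thus have gaps $O(D/p)$. The unvisited strip along the walls has width $O(L)$, which is smaller. ∎

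### C. Small circles

We now fix $D$ and allow any $0<\gamma\le1$. A *well* is an interior critical point $\mathbf y_*$ of $U$ with positive definite Hessian $A$. Put $\mu=\frac12\operatorname{tr}A$ and
$$\iota=\|A/\mu-\mathrm{Id}\|\,(1+\|K_{12}\|/\mu).$$
By symmetry, $\iota=0$ whenever the center of the square is a well.

**Theorem 3.** *There is $\iota_0(\gamma)>0$ such that, for sufficiently small $F$, every well with $\iota\le\iota_0$ is surrounded by two attracting curves, one for each sense of rotation. They lie, with relative error $O(\iota)+o(1)$, on the circle of radius $(23/\gamma)\sqrt{F/\mu}$ about the well. The square contains at least $2kD/\pi-C(\gamma)$ such wells.*

*Proof.* Take $\delta=\sigma/\sqrt{F\mu}$, so that $h=\sqrt{F\mu}$. Then
$$V=\frac1{2\mu}\mathbf q\cdot A\mathbf q+O(h),\qquad M=K_{12}/\mu+O(h).$$
For $V=\frac12|\mathbf q|^2$, the variables $q_1=\mathbf q\cdot\mathbf e$ and $q_2=\mathbf q\cdot\mathbf e^\perp$ obey
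$$\dot q_1=1-q_2^2,\qquad \dot q_2=q_1q_2$$
under $X_0$. The unit circle, in either sense, is a closed orbit of period $2\pi$ with multipliers $e^{\pm2\sqrt2\pi i}$. (This is the circle in the family of Abresch–Langer curves [21].) For small $\iota$ and $h$, it continues to a closed orbit of $X$ with non-real multipliers.

Direct differentiation of (3) gives
$$\operatorname{div}_VX_1=\Big(\frac12-\frac1\gamma\Big)V_{\parallel\parallel}+\Big(\frac2\gamma-\frac12\Big)V_\parallel^2-\frac1\gamma V_\perp^2+M_{\perp\perp}-M_{\parallel\parallel}.$$
On the unit circle $V_{\parallel\parallel}=V_\perp^2=1$ and $V_\parallel=0$, and the last two terms average to zero. Since $\operatorname{div}_VX_0=0$ exactly, the product of the multipliers is
$$\exp\big[-h\big(\pi(4/\gamma-1)+O(\iota)+O(h)\big)\big].$$
This proves P2 for small $\iota$. Requirement P1 is immediate, and Lemma 2 applies.

To count wells, let $2x$ be a local minimum of $H$. Near $(x,x)$, the two nearest wall images contribute $2H''(2x)\,\mathrm{Id}$ to the Hessian of $U$, which has order $x^{-1/2}e^{-2\alpha x}$. Their contributions to $K_{12}$ and to the third derivatives are of at most this order. All other images contribute to these derivatives, and to $\nabla U$, a relative amount
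$$O\big(e^{-2(\sqrt2-1)\alpha x}+e^{-2\alpha(D-2x)}\big).$$
For $C\le x\le D/2-C$, the implicit function theorem therefore gives a nearby well with $\iota\le\iota_0$. These values of $x$ have spacing $\pi/k+O(x^{-2})$, and there are four half-diagonals. This gives the stated count. ∎

### D. Conclusions

For the wave profile of [2], we have proved the existence of a quasiperiodic diamond, of attractors that sweep the table along directions near $45^\circ$, and of arrays of small circles. The simulations in [2] place the first two behaviors in separate ranges of forcing. At low forcing they coexist, and the initial condition selects between them. The stability of both follows from the two signs in Lemma 4.

The theorems are asymptotic in $F$ and give no explicit threshold, so they do not certify the particular parameter values simulated in [2]. The curves of Theorem 2 fill the table only to a finite resolution, and we do not show that every trajectory approaches one of the attractors found here. The grazing windows, strongly anisotropic wells, and the existence of literally dense trajectories at large forcing remain open.
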